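\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\allowdisplaybreaks

\title[Inverse source problems by two snapshots]
{Uniqueness for inverse source problems for fractional diffusion-wave
equations by two snapshots and by decay of data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the determination of a source $\mu(t)f(x)$ in a fractional
diffusion-wave equation of order $\alpha\in(0,1)\cup(1,2)$ by delayed data.
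For a class of $\mu$ which includes all sources that have stopped acting,
we prove that the solution on an arbitrary subdomain at two instants determines
$f$, up to finitely many eigenmodes which are absent for generic instants.
For irrational $\alpha$, a sum of $r$ such sources is determined in the same
sense by $r+1$ instants. These numbers are optimal.
We also prove that data decaying faster than every power of $t$ along a sequence
force a source of size $O(e^{-\delta\sqrt t})$ to vanish, if the source is a
product or $\alpha$ is irrational. The exponent $\frac12$ and the
irrationality cannot be improved.
Finally, without any assumption on $\mu$, we characterize the uniqueness by
interior data on a delayed time interval, which answers a question of Yamamoto
for such data.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be a smooth bounded domain with outward unit normal
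$\nu$, and fix
$$
0<\alpha<2,\qquad \alpha\ne1 .
$$
We work with the self-adjoint operator
\begin{equation}
Av=-\sum_{i,j=1}^d\partial_i(a_{ij}(x)\partial_jv)-c(x)v,\qquad
\DD(A)=H^2(\Omega)\cap H^1_0(\Omega). \tag{1.1}
\end{equation}
Here the matrix $(a_{ij})$ is real, symmetric and uniformly positive definite,
$a_{ij}\in C^1(\overline\Omega)$, and $c\in C(\overline\Omega)$, $c\le0$.
With the Caputo derivative $\partial_t^\alpha$, we consider
\begin{equation}
\left\{\begin{array}{ll}
\partial_t^\alpha u+Au=F(x,t), & x\in\Omega,\ t>0,\\
u=0, & x\in\partial\Omega,\ t>0,\\
u(x,0)=0, \mbox{ and also } \partial_tu(x,0)=0 \mbox{ if }\alpha>1, & x\in\Omega .
\end{array}\right. \tag{1.2}
\end{equation}
The source $F$ is unknown. We observe $Bu(\cdot,t)$, where $B$ is one of the
operators
$$
B_\omega v=v|_\omega,\qquad
B_\gamma v=\sum_{i,j=1}^d a_{ij}(\partial_jv)\nu_i\Big|_\gamma ,
$$
$\omega\subset\Omega$ is a non-empty subdomain, and $\gamma\subset\partial\Omega$
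is non-empty and relatively open. Accordingly $Y$ denotes $L^2(\omega)$ or
$L^2(\gamma)$. If $F$ describes an accidental release of a contaminant, then
measurements begin only after some time $t_0>0$, which we fix. It may also be
possible to carry them out only a few times.

Our starting point is Theorem 1 of Yamamoto \cite{Y}. It states that if
$F=\mu(t)f(x)$, $\mu=0$ for $t>t_0$, $f$ belongs to the domain of a sufficiently
high power of $A$, and
\begin{equation}
\|Bu(\cdot,t)\|_Y=O(t^{-p})\quad\mbox{as $t\to\infty$ for every $p\in\N$},
\tag{1.3}
\end{equation}
then $F=0$. The uniqueness of $f$ by data on an interval $(t_0,T_0)$ is a
corollary. Whether this uniqueness persists when $\mu$ does not vanish in
$(t_0,T_0)$ is left open in Section 5.2 of \cite{Y}. It does if $f=0$ in
$\omega$, by Kian, Liu and Yamamoto \cite{KLY}, who use the memory effect found
by Kinash and Janno \cite{KJ}.

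Independently of \cite{Y}, Janno and Kian \cite{JK} proved the corollary for
boundary data and $f\in L^2(\Omega)$, and they determined both $\mu$ and $f$ for
irrational $\alpha\in(0,1)$. Loreti, Sforza and Yamamoto \cite{LSY} included
unknown initial values, and Yu, Li and Liu \cite{YLL} treated space-time
fractional equations. For the Laplacian and irrational $\alpha\in(0,1)$, Janno
\cite{J} recovered an initial value and a general source $F(x,t)$ vanishing for
$t>t_0$ from boundary data on a time interval. In a disk, Cheng, Jin, Kian and Li
\cite{CJKL} reduced the data to the fluxes at two points along an infinite
sequence of times. All of these results use infinitely many instants.

This leads to three questions.
{\it How many instants are really needed? For which sources does (1.3) imply
$F=0$? What happens if nothing is assumed about $\mu$?}

\medskip
To state the answers, we fix some notation. All spaces are complex, and
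$\|\cdot\|$, $(\cdot,\cdot)$ refer to $L^2(\Omega)$. Let
$0<\la_1<\la_2<\cdots$ be the distinct eigenvalues of $A$, let $P_n$ be the
orthogonal projection onto $\mathrm{Ker}\,(A-\la_n)$, and let
$E_{\alpha,\beta}(z)=\sum_{m\ge0}z^m/\Gamma(\alpha m+\beta)$.
For $F\in L^1_{loc}([0,\infty);L^2(\Omega))$, the solution to (1.2) is understood
as
\begin{equation}
u(t)=\int_0^tS(t-\tau)F(\tau)\,d\tau,\qquad
S(t):=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha A). \tag{1.4}
\end{equation}
For square integrable $F$, this is the solution considered in \cite{SY,Y}.
The bound $|E_{\alpha,\alpha}(-\eta)|\le C/(1+\eta)$, $\eta\ge0$
(\cite[Theorem 1.6]{P}), and the trace theorem in
$H^{7/4}(\Omega)\supset\DD(A^{7/8})$ give
\begin{equation}
\|BS(t)f\|_Y\le C\|A^{7/8}S(t)f\|\le Ct^{\frac\alpha8-1}\|f\| . \tag{1.5}
\end{equation}
Hence $Bu\in L^1_{loc}([0,\infty);Y)$. Moreover $u$ and $Bu$ are continuous for
$t>t_0$ if $F$ is locally bounded there. We set
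$$
\psi_\mu(t,z):=\int_0^t(t-\tau)^{\alpha-1}
E_{\alpha,\alpha}(z(t-\tau)^\alpha)\mu(\tau)\,d\tau,\qquad z\in\C,
$$
so that $P_nu(t)=\psi_\mu(t,-\la_n)P_nf$ if $F=\mu f$.

Let $\EE$ be the space of all $\mu\in L^1_{loc}[0,\infty)$ which coincide on
$(t_0,\infty)$ with an entire function of exponential type. Thus $\mu$ is
arbitrary before $t_0$. After $t_0$ it may, for example, be zero as in \cite{Y},
a constant, a trigonometric polynomial, or a decaying exponential.

\head{Theorem 1.}
{\it Let $F=\sum_{j=1}^r\mu_j(t)f_j(x)$, where $\mu_1,\dots,\mu_r\in\EE$ are
linearly independent and $f_1,\dots,f_r\in L^2(\Omega)$. Assume that
\begin{equation}
r=1\quad\mbox{or}\quad\alpha\notin\Q . \tag{1.6}
\end{equation}
Let $t_0<t_1<\cdots<t_{r+1}$ and set
$$
\NN:=\left\{n\in\N;\
\det\bigl(\psi_{\mu_j}(t_k,-\la_n)\bigr)_{1\le k,j\le r}=0\right\}.
$$

(i) If $u(\cdot,t_k)=0$ in $\omega$ for $k=1,\dots,r+1$, then $u(\cdot,t_k)=0$ in
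$\Omega$ for these $k$, and $P_nf_j=0$ for all $j$ and all $n\notin\NN$.
In particular, $F=0$ if $\NN=\emptyset$.

(ii) The set $\NN$ is always finite, and it is empty for almost all
$(t_1,\dots,t_r)$. For $r=1$, it is empty
\begin{itemize}
\item for all but countably many $t_1$;
\item for all large $t_1$, if $\mu_1=0$ in $(t_0,\infty)$;
\item for all $t_1$, if $\alpha<1$ and $\mu_1\ge0$.
\end{itemize}

(iii) If $\Omega\setminus\overline\omega\ne\emptyset$, then $r$ instants never
suffice: the space of all $(f_1,\dots,f_r)$ such that $u(\cdot,t_k)=0$ in
$\omega$ for $k=1,\dots,r$ is infinite dimensional.}

\medskip
For $r=1$, the time interval in \cite[Corollary 1 (i)]{Y} is thus replaced by two
instants, for every $\alpha\ne1$ and every $f\in L^2(\Omega)$. The exceptional
modes cannot be removed from the statement, because
$\psi_\mu(t_1,-\la_n)=\psi_\mu(t_2,-\la_n)=0$ are only two linear conditions on
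$\mu$. Part (iii) contrasts with the homogeneous heat equation, for which one
instant is enough (Lin \cite{L}). A third instant determines $\mu$ as well.

\head{Corollary 1.}
{\it Let $\alpha\notin\Q$. Let $u,\widetilde u$ be the solutions with the sources
$\mu f$, $\widetilde\mu\widetilde f$, where $\mu,\widetilde\mu\in\EE$,
$\mu\not\equiv0$, $f,\widetilde f\in L^2(\Omega)$, and $f$ is not a finite sum of
eigenfunctions. If $u=\widetilde u$ in $\omega$ at three instants
$t_3>t_2>t_1>t_0$, then $\widetilde\mu$ is a non-zero constant multiple of $\mu$.
If in addition the set $\NN$ associated with $\mu$ and $t_1$ is empty, then
$\mu f=\widetilde\mu\widetilde f$.}

\medskip
The next theorem contains Theorem 1 of \cite{Y}.

\head{Theorem 2.}
{\it Let $B=B_\omega$ or $B_\gamma$. Let
$F\in L^1_{loc}([0,\infty);L^2(\Omega))$, $F\ne0$, satisfy
\begin{equation}
\|F(t)\|\le Ce^{-\delta\sqrt t},\qquad t>t_0, \tag{1.7}
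\end{equation}
with some $\delta>0$. Assume that $F=\mu(t)f(x)$ or that $\alpha\notin\Q$. Then
there exists $\sigma>0$ such that $t^\sigma Bu(t)$ converges to a non-zero
element of $Y$ as $t\to\infty$. In particular, (1.3) cannot hold, even along a
sequence of times tending to $\infty$.}

\medskip
Finally we drop all assumptions on the temporal factor. Fix $T_0>t_0$.

\head{Theorem 3.}
{\it Let $F=\mu(t)f(x)$ with $\mu\in L^1_{loc}[0,\infty)$ and
$f\in L^2(\Omega)\setminus\{0\}$. Assume one of the following:
\begin{itemize}
\item[(a)] $\mu\not\equiv0$ in $(0,T_0)$, and $Bu(t)=0$ for almost all
$t\in(t_0,T_0)$;
\item[(b)] $\mu\not\equiv0$, and $\|Bu(t)\|_Y\le Ce^{-\delta\sqrt t}$ for almost
all $t>t_0$, with some $\delta>0$.
\end{itemize}

(i) If $B=B_\omega$, then $f$ is an eigenfunction of $A$.

(ii) If $B=B_\gamma$ and $\alpha\notin\Q$, then the functions $B_\gamma P_nf$,
$n\in\N$, span a one-dimensional space.

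(iii) For either $B$, case (a) is impossible if $\mu\in\EE$.}

\medskip
For interior data, this settles the question in \cite[Section 5.2]{Y}.

\head{Corollary 2.}
{\it Let $F=\mu f$ with $\mu\in L^1(0,T_0)$, $\mu\not\equiv0$. The data
$u|_{\omega\times(t_0,T_0)}$ fail to determine $f\in L^2(\Omega)$ if and only if
\begin{equation}
\psi_\mu(\cdot,-\la_n)=0\quad\mbox{a.e. in $(t_0,T_0)$ for some $n\in\N$}.
\tag{1.8}
\end{equation}
Condition (1.8) forces $\mu$ to be real analytic in $(t_0,T_0)$, and it is
impossible if $\alpha<1$ and $\mu\ge0$. It is satisfied by some smooth $\mu$
without zeros in $(t_0,T_0)$.}

\medskip
We use several ideas of other authors. The proof of Theorem 2 refines the double
asymptotic expansion of \cite{Y}. The comparison of branches of the Laplace
transform comes from \cite{KJ,JK}, and the separation of $s$ from $s^\alpha$ for
irrational $\alpha$ (Lemma 2 (ii) below) is due to Janno \cite{J}. Off-diagonal
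decay has been combined with quasi-analyticity in unique continuation for
fractional powers of elliptic operators; see Lin and Liu \cite{LL} and the
references there. The new step in Theorem 1 is to eliminate the unknown $f_j$ by
a determinant to which Watson's uniqueness theorem for Gevrey expansions applies.

Section 2 is devoted to the key proposition. Theorems 1, 2 and 3 are proved,
together with their corollaries, in Sections 3, 4 and 5 respectively. In
Section 6 we show that the irrationality in Theorems 1 and 2 and the rate
$\sqrt t$ are sharp, and we discuss initial values.

\section{Key proposition}

In this section $\mu_1,\dots,\mu_r$ and $t_1,\dots,t_{r+1}$ are as in Theorem 1.
The letters $C,\kappa$ denote positive constants which may change from line to
line. Powers are principal, $\ii=\sqrt{-1}$, and
$$
\zeta:=e^{2\pi\ii\alpha}\ne1,\qquad U:=\C\setminus\{0,-\la_1,-\la_2,\dots\}.
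$$

Let $\mu\in\EE$ coincide on $(t_0,\infty)$ with the entire function $\mu_*$.
Cauchy's inequalities give $|\mu_*^{(m)}(0)|\le C^{m+1}$, and the Laplace
transform of $\mu$ is
$$
\widehat\mu(s)=\int_0^{t_0}e^{-st}(\mu-\mu_*)(t)\,dt
+\sum_{m=0}^\infty\frac{\mu_*^{(m)}(0)}{s^{m+1}} .
$$
Hence, for large $R$, the function $\widehat\mu$ is single-valued and holomorphic
near $\{|s|\ge R\}$, and
\begin{equation}
|\widehat\mu(s)|\le C\bigl(1+e^{-t_0\mathrm{Re}\,s}\bigr),\qquad |s|\ge R .
\tag{2.1}
\end{equation}
We fix one $R$ for $\mu_1,\dots,\mu_r$. We put $\beta=\frac\pi2$ if $\alpha<1$,
and we choose $\beta\in(\frac{\alpha\pi}2,\pi)$ if $\alpha>1$. Then we fix
$\theta\in(\frac\pi2,\pi)$ with $\alpha\theta<\beta$. Let $L_\rho$ be the boundary
of $\{|s|>\rho,\ |\arg s|<\theta\}$, oriented from $\infty e^{-\ii\theta}$ to
$\infty e^{\ii\theta}$, and let $L:=L_R$. By (2.1), $e^{ts}\widehat\mu(s)$ decays
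exponentially on $L_\rho$ if $t>t_0$.

\head{Lemma 1.}
{\it If $\mu\in\EE$, $t>t_0$, $\rho\ge R$ and $\rho^\alpha>|z|$, then
\begin{equation}
\psi_\mu(t,z)=\frac1{2\pi\ii}\int_{L_\rho}
\frac{e^{ts}\widehat\mu(s)}{s^\alpha-z}\,ds . \tag{2.2}
\end{equation}
For all $z\neq 0$ with $\beta\le|\arg z|\le\pi$, the same formula holds with $L$
in place of $L_\rho$.}

\head{Proof.}
The Laplace transform of the second primitive of $\psi_\mu(\cdot,z)$ is
$s^{-2}\widehat\mu(s)(s^\alpha-z)^{-1}$. It is integrable on a vertical line far
to the right, so the inversion formula applies. For $t>t_0$, (2.1) allows us to
deform this line into $L_\rho$. Two differentiations in $t$ give (2.2). If
$|\arg z|\ge\beta$, then $s^\alpha\ne z$ for $|\arg s|\le\theta$, and we can move
$L_\rho$ to $L$.
$\blacksquare$

\medskip
The operators $A(A+s^\alpha)^{-1}$ are uniformly bounded on $L$. Applying each
$P_n$, we therefore see that for $F=\mu f$ with $\mu\in\EE$,
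\begin{equation}
u(t)=\frac1{2\pi\ii}\int_Le^{ts}\widehat\mu(s)(A+s^\alpha)^{-1}f\,ds,
\qquad t>t_0 . \tag{2.3}
\end{equation}
Thus $u$ is real analytic in $t>t_0$ with values in $\DD(A)$. The same argument
with $1$ in place of $\widehat\mu$ shows that $S(t)f$ is real analytic in $t>0$
with values in $\DD(A)$.

\head{Lemma 2.}
{\it Let $H(s,z)$ be a finite sum of products of a function holomorphic in
$|s|>R$ and a function holomorphic in $z\in U$. Assume that $H(s,s^\alpha)=0$ for
all large real $s$.

(i) $H(e^w,e^{\alpha w})=0$ whenever $\mathrm{Re}\,w>\log R$ and
$e^{\alpha w}\in U$. In particular, $H(s,\zeta s^\alpha)=0$ if $s>R$ and
$\zeta s^\alpha\in U$.

(ii) If $\alpha\notin\Q$, then $H\equiv0$.}

\head{Proof.}
Part (i) is the identity theorem in a half-plane with a discrete set removed.
For (ii), fix $s=e^w$ such that $|s|>R$ and $|s|^\alpha$ is not an eigenvalue.
Replacing $w$ by $w+2\pi\ii m$, we get $H(s,\zeta^me^{\alpha w})=0$ for all
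$m\in\Z$. These zeros of $H(s,\cdot)$ accumulate in $U$, so $H(s,\cdot)\equiv0$.
The remaining $s$ follow by continuity.
$\blacksquare$

\medskip
We introduce $\Sigma:=\Sigma_+\cup\Sigma_-$, where
$$
\Sigma_+:=\left\{|z|\ge2R^\alpha,\ |\arg z|\le\tfrac{\alpha\pi}2\right\},\qquad
\Sigma_-:=\left\{|z|\ge2R^\alpha,\ \beta\le|\arg z|\le\pi\right\}.
$$
Let $\GG$ be the set of functions $\phi$, holomorphic near $\Sigma$, for which
there exist $c_0,c_1,\ldots\in\C$ and $C>0$ such that
\begin{equation}
\Bigl|\phi(z)-\sum_{m<N}c_mz^{-m}\Bigr|\le C^{N+1}(N!)^\alpha|z|^{-N}
\quad\mbox{for all $N\ge0$, $z\in\Sigma$}. \tag{2.4}
\end{equation}
It is essential that the coefficients are the same on $\Sigma_+$ and on
$\Sigma_-$. We call $\phi$ {\it flat} if all $c_m$ vanish. If $\phi$ is not flat,
then $\phi(z)=c_mz^{-m}(1+o(1))$ as $z\to\infty$ in $\Sigma$, where $c_m$ is the
first non-zero coefficient. Therefore $\phi$ is flat as soon as it decays faster
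than every power along one ray in $\Sigma$. Part (iii) of the next lemma is
Watson's classical theorem.

\head{Lemma 3.}
{\it (i) $\GG$ is an algebra.

(ii) If $h$ is continuous on $L$ and $|h(s)|\le Ce^{-\kappa|s|}$, then
$$
\mathcal C[h](z):=\frac1{2\pi\ii}\int_L\frac{h(s)}{s^\alpha-z}\,ds
$$
belongs to $\GG$.

(iii) If $\phi\in\GG$ is flat, then $|\phi(z)|\le C\exp(-\kappa|z|^{1/\alpha})$
on $\Sigma_-$, and $\phi=0$ on $\Sigma_+$.}

\head{Proof.}
(i) Let $\phi_N$ be the remainder in (2.4). For $\phi,\chi\in\GG$, the remainder
of order $N$ of the product is
$\phi_N\chi+\sum_{m<N}c_mz^{-m}\chi_{N-m}$. It satisfies the required bound,
because $|c_m|\le C^{m+1}(m!)^\alpha$ and $m!(N-m)!\le N!$.

(ii) Since $\frac{\alpha\pi}2<\alpha\theta<\beta$, we have
$|s^\alpha-z|\ge\kappa|z|$ for $s\in L$ and $z\in\Sigma$. The claim follows from
$$
\frac1{s^\alpha-z}=-\sum_{m<N}\frac{s^{\alpha m}}{z^{m+1}}
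+\frac{s^{\alpha N}}{z^N(s^\alpha-z)}
$$
and $\int_L|s|^{\alpha N}e^{-\kappa|s|}|ds|\le C^{N+1}(N!)^\alpha$.

(iii) We have $|\phi(z)|\le C(CN^\alpha/|z|)^N$ for all $N$. Taking for $N$ the
integer part of $(|z|/(eC))^{1/\alpha}$, we obtain the exponential bound on the
whole of $\Sigma$. Then $\phi(s^\alpha)$ is holomorphic and $O(e^{-\kappa|s|})$ in
the half-plane $\mathrm{Re}\,s\ge2^{1/\alpha}R$. Such a function vanishes
identically (\cite[Section 5.8]{T}).
$\blacksquare$

\medskip
The following lemma is needed to cover rational orders. It is false for
$\alpha=1$.

\head{Lemma 4.}
{\it Let $D$ be an entire function which coincides on $\Sigma_-$ with a flat
element of $\GG$. If $\alpha>1$, assume in addition that for large real $s$,
\begin{equation}
D(s^\alpha)=s^{1-\alpha}\widehat\mu_1(s)\sum_{k=1}^2e^{t_ks}Q_k(s^\alpha),
\tag{2.5}
\end{equation}
where $Q_1,Q_2$ are holomorphic in $U$ and bounded in $\{|\arg z|\le\beta\}$.
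Then $D\equiv0$.}

\head{Proof.}
We claim that $D$ is bounded in $\{|\arg(-z)|\le\frac{b\pi}2\}$ for some
$b\in(\alpha,2)$. If $\alpha<1$, then this holds with $b=1$, because
$\beta=\frac\pi2$.

If $\alpha>1$, then we choose $\alpha<b<\min\{2,3\alpha-2\}$. It suffices to
consider large $z\notin\Sigma_-$ of the form $z=|z|e^{\pm\ii\varphi}$ with
$\pi\le\varphi\le\pi+\frac{b\pi}2$. Put $w=(\log|z|\pm\ii\varphi)/\alpha$ and
$s=e^w$. Lemma 2 (i) and (2.5) give
$$
D(z)=\frac sz\,\widehat\mu_1(s)\sum_{k=1}^2e^{t_ks}Q_k(z).
$$
Since
$\frac\pi2<\frac\pi\alpha\le\frac\varphi\alpha\le\frac{(2+b)\pi}{2\alpha}
<\frac{3\pi}2$,
we have $\mathrm{Re}\,s\le-\kappa|s|$. By (2.1) and $t_k>t_0$, the right-hand
side is bounded. This proves the claim.

Thus $g(\xi):=D(-\xi^b)$ is bounded for $\mathrm{Re}\,\xi\ge0$, and by
Lemma 3 (iii) it is $O(\exp(-\kappa\xi^{b/\alpha}))$ on the positive axis, where
$b/\alpha>1$. Let $N\in\N$. The Phragm\'en--Lindel\"of principle, applied first
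in the two quadrants and then in the half-plane, gives
$|e^{N\xi}g(\xi)|\le\sup|g|$. Letting $N\to\infty$, we obtain $g\equiv0$.
$\blacksquare$

\medskip
Now we define the column vectors
$\ee(s):=(e^{t_ks})_{1\le k\le r+1}$ and
$\mm(s):=(\widehat\mu_j(s))_{1\le j\le r}$, and the $(r+1)\times r$ matrices
$$
\Psi(z):=\bigl(\psi_{\mu_j}(t_k,z)\bigr)_{k,j},\qquad
\Phi:=\mathcal C[\ee\,\mm^T],\qquad
X(s,z):=\Psi(z)-\frac s{\alpha z}\,\ee(s)\mm(s)^T .
$$
The entries of $\Psi$ are entire, and those of $\Phi$ belong to $\GG$. We have
\begin{equation}
\Phi=\Psi\ \mbox{ on }\Sigma_-,\qquad
\Phi(s^\alpha)=X(s,s^\alpha)\ \mbox{ for large real }s. \tag{2.6}
\end{equation}
The first identity is Lemma 1. For the second, we move $L_\rho$ to $L$ in (2.2)
with $z=s^\alpha$. We cross exactly one pole, whose residue is
$\alpha^{-1}s^{1-\alpha}e^{ts}\widehat\mu(s)$. Moreover, by (2.1),
\begin{equation}
X(s,z)\longrightarrow\Psi(z)\quad\mbox{as $s\to-\infty$, for fixed $z\in U$}.
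\tag{2.7}
\end{equation}
We write $\Psi_0,\Phi_0,X_0$ for the square matrices formed by the first $r$ rows.

\head{Proposition 1.}
{\it Assume (1.6).

(i) $\det\Phi_0$ is not flat. Consequently there exists $m\ge0$ such that
$|\det\Psi_0(-\la)|\ge\kappa\la^{-m}$ for all large $\la>0$.

(ii) Let $a_n\in\C^r$ satisfy $\sum_n|a_n|<\infty$, and set
$$
G(z):=\sum_{n=1}^\infty\frac{\Psi(-\la_n)a_n}{z+\la_n}\in\C^{r+1}.
$$
If $G(z)=O(z^{-p})$ as $z\to+\infty$ for every $p\in\N$, then
$\Psi(-\la_n)a_n=0$ for all $n\in\N$.}

\head{Proof.}
By (2.6), the second assertion in (i) follows from the first. In (ii) it suffices
to prove $G\equiv0$ and to take the residues.

\head{First Step: elimination of the $a_n$.}
Let $a_n$ and $G$ be as in (ii), and set $K(z):=\sum_na_n/(z+\la_n)$. The
matrices $\Psi(-\la_n)$ are bounded. Hence $K$ and $G$ are meromorphic in $\C$,
with at most simple poles at the points $-\la_n$, and they are bounded in
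$\{|\arg z|\le\beta\}$. We multiply
$$
\frac1{(z+\la_n)(s^\alpha+\la_n)}
=\frac1{s^\alpha-z}\left(\frac1{z+\la_n}-\frac1{s^\alpha+\la_n}\right)
$$
by $\frac1{2\pi\ii}\ee(s)\mm(s)^Ta_n$, integrate over $L$, and sum over $n$.
All sums and integrals converge absolutely, and Lemma 1 gives
$$
G=\Phi K-M\quad\mbox{on }\Sigma\cap U,\qquad
M:=\mathcal C\bigl[\ee(s)\mm(s)^TK(s^\alpha)\bigr].
$$
The entries of $M$ belong to $\GG$, although those of $K$ need not. We remove $K$
by taking a determinant of order $r+1$:
\begin{equation}
\det(\Phi\,|\,G)=-\det(\Phi\,|\,M)\quad\mbox{on }\Sigma\cap U . \tag{2.8}
\end{equation}
The right-hand side belongs to $\GG$, and the left-hand side decays faster than
every power on the positive axis. Therefore $\det(\Phi\,|\,M)$ is flat, and
Lemma 3 (iii) yields
\begin{equation}
\det(\Phi\,|\,G)=0\quad\mbox{on }\Sigma_+ . \tag{2.9}
\end{equation}

\head{Second Step: the case $r=1$.}
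We write $\Psi=(\Psi_1,\Psi_2)^T$, and likewise for $\Phi$ and $G$.
Suppose that $\Phi_1$ is flat. Then it vanishes on $\Sigma_+$, and (2.6) gives
$\Psi_1(s^\alpha)=\alpha^{-1}s^{1-\alpha}\widehat\mu_1(s)e^{t_1s}$ for large $s$.
Lemma 4 implies $\Psi_1\equiv0$, and so $\widehat\mu_1\equiv0$. This contradiction
proves (i).

For (ii), we set $D:=\Psi_1G_2-\Psi_2G_1$. The residues at each $-\la_n$ cancel,
so $D$ is entire. By (2.6) and (2.8), it coincides on $\Sigma_-$ with a flat
element of $\GG$. By (2.6) and (2.9),
$$
D(s^\alpha)=\alpha^{-1}s^{1-\alpha}\widehat\mu_1(s)
\bigl(e^{t_1s}G_2(s^\alpha)-e^{t_2s}G_1(s^\alpha)\bigr)
$$
for large $s$. Lemma 4 yields $D\equiv0$. Since $\widehat\mu_1\not\equiv0$, we get
$G_2(s^\alpha)=e^{(t_2-t_1)s}G_1(s^\alpha)$. Substituting this into (2.9), we
obtain
$$
\bigl(e^{(t_2-t_1)s}\Phi_1(s^\alpha)-\Phi_2(s^\alpha)\bigr)G_1(s^\alpha)=0 .
$$
The modulus of the first factor tends to $\infty$ as $s\to+\infty$, because
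$\Phi_1$ is not flat and $\Phi_2$ is bounded. Hence $G_1\equiv G_2\equiv0$.

\head{Third Step: the case $\alpha\notin\Q$.}
We use the following fact about a square matrix $Z$ and vectors $\xi,\eta,x,y$:
\begin{equation}
\begin{gathered}
\mbox{if $Z\xi=0$, $\eta^TZ=0$, $y^T\xi\ne0$ and $\eta^Tx\ne0$,}\\
\mbox{then }\mathrm{rank}\,(Z-xy^T)=\mathrm{rank}\,Z+1 .
\end{gathered} \tag{2.10}
\end{equation}
Indeed, multiplication by $\eta^T$ shows that
$\mathrm{Ker}\,(Z-xy^T)=\mathrm{Ker}\,Z\cap\mathrm{Ker}\,y^T$, which has
codimension one in $\mathrm{Ker}\,Z$. The functions $\widehat\mu_j$ are
holomorphic and linearly independent in the domain $|s|>R$, and so are the
functions $e^{t_ks}$. Hence, given a non-trivial linear combination of each
family, we can choose $s$ with $|s|>R$ at which neither combination vanishes.

Suppose that $\det\Phi_0$ is flat. Lemma 3 (iii), (2.6) and Lemma 2 (ii) give
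$\det X_0\equiv0$, and then (2.7) gives $\det\Psi_0\equiv0$. Let $\ell<r$ be the
largest rank of $\Psi_0(z)$ for $z\in U$, attained at $z_0$. By (2.6), the minors
of $\Phi_0$ of order $\ell+1$ vanish on $\Sigma_-$. They are therefore flat and
vanish on $\Sigma_+$. By (2.6) and Lemma 2 (ii), we obtain
$\mathrm{rank}\,X_0(s,z)\le\ell$ for all $|s|>R$ and $z\in U$. However, (2.10) with
the singular matrix $Z=\Psi_0(z_0)$ gives $\mathrm{rank}\,X_0(s,z_0)=\ell+1$ for a
suitable $s$. This contradiction proves (i).

For (ii), we deduce from (2.9), (2.6) and Lemma 2 (ii) that
\begin{equation}
\det\bigl(X(s,z)\,|\,G(z)\bigr)=0\quad\mbox{for all $|s|>R$, $z\in U$}.
\tag{2.11}
\end{equation}
Fix $z\in U$ with $\det\Psi_0(z)\ne0$. By (2.7) and (2.11), the matrix
$Z:=(\Psi(z)\,|\,G(z))$ is singular. Hence it has rank $r$, and $G(z)=\Psi(z)a$
for some $a\in\C^r$. Suppose that $a\ne0$. We apply (2.10) with
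$$
\xi=\binom a{-1},\qquad x=\frac s{\alpha z}\,\ee(s),\qquad y=\binom{\mm(s)}0
$$
and a suitable $s$. It shows that $(X(s,z)\,|\,G(z))$ has rank $r+1$, contrary to
(2.11). Thus $G(z)=0$. By (i), the admissible $z$ form a non-empty open set, and
so $G\equiv0$.
$\blacksquare$

\section{Proofs of Theorem 1 and Corollary 1}

We recall two standard properties of $A$. The first is the unique continuation
for elliptic equations (e.g., \cite[Chapter 3]{I}): for either choice of $B$,
\begin{equation}
v\in\mathrm{Ker}\,(A-\la_n)\ \mbox{ and }\ Bv=0\quad\mbox{imply}\quad v=0 .
\tag{3.1}
\end{equation}
The second is the finite speed of propagation, which follows from the local energy
estimate for the wave equation: there exists $c_*>0$ such that for
$h\in L^2(\Omega)$ and $\tau\in\R$,
\begin{equation}
\mathrm{supp}\,\cos(\tau\sqrt A)h\subset
\{x;\ \mathrm{dist}\,(x,\mathrm{supp}\,h)\le c_*|\tau|\}. \tag{3.2}
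\end{equation}

\head{Proof of Theorem 1 (i).}
Let $v\in C_0^\infty(\omega)$ and $a_n:=((P_nf_j,v))_{1\le j\le r}$. Since
$|(P_nf_j,v)|\le\|P_nf_j\|\|P_nv\|$, we have $\sum_n|a_n|<\infty$. By (1.4),
\begin{equation}
P_nu(t_k)=\sum_{j=1}^r\psi_{\mu_j}(t_k,-\la_n)P_nf_j . \tag{3.3}
\end{equation}
Hence, for $z>0$, the $k$-th component of the function $G$ in Proposition 1 is
$$
\bigl((A+z)^{-1}u(t_k),v\bigr)
=\frac1{\sqrt z}\int_0^\infty e^{-\tau\sqrt z}
\bigl(u(t_k),\cos(\tau\sqrt A)v\bigr)\,d\tau .
$$
The scalar product in the integral is bounded. It vanishes for small $\tau$, by
(3.2) and $u(t_k)=0$ in $\omega$. Therefore $G(z)=O(e^{-\kappa\sqrt z})$ as
$z\to+\infty$, and Proposition 1 (ii) gives $(P_nu(t_k),v)=0$ for all $n$ and $k$.
As $v$ is arbitrary, $P_nu(t_k)=0$ in $\omega$, and so in $\Omega$ by (3.1). Thus
$u(t_k)=0$. For $n\notin\NN$, the first $r$ equations in (3.3) now give
$P_nf_j=0$.
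$\blacksquare$

\head{Proof of Theorem 1 (ii).}
The set $\NN$ is finite by Proposition 1 (i).

Fix $n$. By (2.2), the functions $\psi_{\mu_j}(\cdot,-\la_n)$ are real analytic in
$(t_0,\infty)$. We show that they are linearly independent there. Let $\mu$ be a
linear combination of the $\mu_j$ such that $g:=\psi_\mu(\cdot,-\la_n)$ vanishes in
$(t_0,\infty)$. Then $\widehat g$ is entire, and
$(s^\alpha+\la_n)\widehat g(s)=\widehat\mu(s)$ for large $s$. By Lemma 2 (i), also
$(\zeta s^\alpha+\la_n)\widehat g(s)=\widehat\mu(s)$. Subtraction gives
$\widehat g=0$, and so $\mu=0$.

It follows that $\det(\psi_{\mu_j}(t_k,-\la_n))_{k,j\le r}$ is a real analytic
function of $(t_1,\dots,t_r)\in(t_0,\infty)^r$ which does not vanish identically.
Its zero set has measure zero, and is countable if $r=1$. The same holds for the
union of these sets over $n$.

Let $r=1$, $\alpha<1$ and $\mu_1\ge0$. Since $\mu_1\in\EE\setminus\{0\}$, we have
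$\mu_1\not\equiv0$ in $(0,t_1)$. Also $E_{\alpha,\alpha}(-\eta)>0$ for $\eta\ge0$,
by complete monotonicity (e.g., \cite{GKMR}). Hence
$\psi_{\mu_1}(t_1,-\la_n)>0$ for all $n$. The assertion for large $t_1$ follows
from (4.4) below, whose proof is independent of this section.
$\blacksquare$

\head{Proof of Theorem 1 (iii).}
Let $V$ be the space of all $h\in\bigcap_m\DD(A^m)$ with compact support in
$\Omega\setminus\overline\omega$. Take
$h_0\in C_0^\infty(\Omega\setminus\overline\omega)$ and a standard mollifier
$\chi_\varepsilon$ on $\R$. By (3.2) and the rapid decay of the Fourier transform
of $\chi_\varepsilon$, the function
$\int\chi_\varepsilon(\tau)\cos(\tau\sqrt A)h_0\,d\tau$ belongs to $V$ for small
$\varepsilon$. It tends to $h_0$ in $L^2(\Omega)$ as $\varepsilon\to0$. Therefore
$V$ is infinite dimensional, and so is its subspace defined by $P_nh=0$ for
$n\in\NN$. For $h$ in this subspace, we set
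$$
f_j:=\sum_{n\notin\NN}\bigl(\Psi_0(-\la_n)^{-1}\bigr)_{j1}P_nh .
$$
By Proposition 1 (i) and Cramer's rule, the coefficients are $O(\la_n^m)$, so that
$f_j\in L^2(\Omega)$. By (3.3), $u(t_1)=h$ and $u(t_2)=\cdots=u(t_r)=0$. All these
functions vanish in $\omega$, and the linear map $h\mapsto(f_j)$ is injective.
$\blacksquare$

\head{Proof of Corollary 1.}
The source of $u-\widetilde u$ is $\mu f-\widetilde\mu\widetilde f$. If $\mu$ and
$\widetilde\mu$ were linearly independent, then Theorem 1 with $r=2$ would show
that $f$ is a finite sum of eigenfunctions. Hence $\widetilde\mu=c_0\mu$ with a
constant $c_0$, and the source is $\mu(f-c_0\widetilde f)$. Theorem 1 with $r=1$
gives $P_n(f-c_0\widetilde f)=0$ for all $n$ outside the finite set $\NN$. This
excludes $c_0=0$, and it gives $f=c_0\widetilde f$ if $\NN=\emptyset$.
$\blacksquare$

\section{Proof of Theorem 2}

We need Hardy's criterion for the Stieltjes moment problem.

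\head{Lemma 5.}
{\it If $\int_0^\infty|g(t)|e^{\varepsilon\sqrt t}dt<\infty$ for some
$\varepsilon>0$ and $\int_0^\infty t^mg(t)\,dt=0$ for $m=0,1,2,\dots$, then $g=0$.}

\head{Proof.}
The function $\xi\mapsto\int_0^\infty g(t)\cos(\xi\sqrt t)\,dt$ is holomorphic for
$|\mathrm{Im}\,\xi|<\varepsilon$, and its Taylor series at $0$ vanishes. Hence the
cosine transform of $xg(x^2)\in L^1(0,\infty)$ is zero.
$\blacksquare$

\head{First Step: expansion of the data.}
By \cite[Theorem 1.4]{P}, for each $N\ge2$ we have
\begin{equation}
t^{\alpha-1}E_{\alpha,\alpha}(-\la t^\alpha)
=\sum_{k=1}^{N-1}\frac{(-1)^kt^{-\alpha k-1}}{\Gamma(-\alpha k)\la^{k+1}}
+O\left(\frac{t^{-\alpha N-1}}{\la^{N+1}}\right), \tag{4.1}
\end{equation}
uniformly for $\la\ge\la_1$ and $t\ge1$. For $0\le\tau\le t/2$, Taylor's formula
gives
\begin{equation}
\frac{(t-\tau)^{-\alpha k-1}}{\Gamma(-\alpha k)}
=\sum_{m=0}^{N-1}\frac{(-\tau)^m\,t^{-\alpha k-m-1}}{m!\,\Gamma(-\alpha k-m)}
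+O\bigl(\tau^Nt^{-\alpha k-N-1}\bigr). \tag{4.2}
\end{equation}
By (1.5) and (1.7), the part $t/2<\tau<t$ of the integral (1.4) contributes to
$Bu(t)$ a term which decays faster than every power of $t$. The integrals
$\int_{t/2}^\infty\tau^m\|F(\tau)\|d\tau$ decay in the same way. In the part
$0<\tau<t/2$, we use (4.1) with the spectral theorem, and then (4.2). With
$F_m:=\int_0^\infty\tau^mF(\tau)\,d\tau$, we obtain
\begin{equation}
Bu(t)=\sum_{k=1}^{N-1}\sum_{m=0}^{N-1}
\frac{(-1)^{k+m}BA^{-k-1}F_m}{m!\,\Gamma(-\alpha k-m)}\,t^{-\alpha k-m-1}
+O\bigl(t^{-N\min\{\alpha,1\}-1}\bigr) \tag{4.3}
\end{equation}
in $Y$ as $t\to\infty$, for every $N\ge2$.

\head{Second Step: the leading term.}
The term with the index $(k,m)$ in (4.3) is non-zero exactly when
$\alpha k\notin\N$ and $BA^{-k-1}F_m\ne0$. We show that such a pair exists. By
Lemma 5, applied to $(F(t),v)$ with $v\in L^2(\Omega)$, some $F_m$ is non-zero.
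Let $n$ be the smallest index with $P_nF_m\ne0$. Then
$\la_n^kA^{-k}F_m\to P_nF_m$ in $\DD(A)$ as $k\to\infty$. By (3.1), we get
$BA^{-k-1}F_m\ne0$ for all large $k$. Moreover $\alpha k$ and $\alpha(k+1)$ cannot
both be integers.

Among the non-zero terms, the smallest value of $\alpha k+m$ is attained only
once. If $\alpha\notin\Q$, this holds because the numbers $\alpha k+m$ are pairwise
distinct. If $F=\mu f$, then the indices of the non-zero terms form the product set
$$
\{k;\ \alpha k\notin\N,\ BA^{-k-1}f\ne0\}\times
\Bigl\{m;\ \int_0^\infty\tau^m\mu(\tau)\,d\tau\ne0\Bigr\},
$$
and the minimum is attained only at the smallest $k$ and the smallest $m$. We take
$\sigma=\alpha k+m+1$ for the minimizing pair and choose $N$ large in (4.3). This
proves Theorem 2.
$\blacksquare$

\medskip
Finally, let $\mu\not\equiv0$ vanish in $(t_0,\infty)$, and let $m_0$ be the order
of its first non-zero moment. We insert (4.1) and (4.2) into the definition of
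$\psi_\mu$. The term $(k,m)=(1,m_0)$ dominates, and so
\begin{equation}
\la^2t^{\alpha+m_0+1}\psi_\mu(t,-\la)\longrightarrow
\frac{(-1)^{m_0+1}}{m_0!\,\Gamma(-\alpha-m_0)}
\int_0^{t_0}\tau^{m_0}\mu(\tau)\,d\tau\ne0 \tag{4.4}
\end{equation}
as $t\to\infty$, uniformly for $\la\ge\la_1$. This completes the proof of
Theorem 1 (ii).

\section{Proofs of Theorem 3 and Corollary 2}

\head{First Step: elimination of $\mu$.}
The $Y$-valued function $K(z):=B(A+z)^{-1}f$ is meromorphic in $\C$, with the
residue $BP_nf$ at $-\la_n$. For $v\in Y$ we set
$$
K_v(z):=(K(z),v)_Y,\qquad k_v(t):=(BS(t)f,v)_Y .
$$
By (1.5) and the remark after (2.3), $k_v$ is locally integrable on $[0,\infty)$
and real analytic in $(0,\infty)$, and $\widehat k_v(s)=K_v(s^\alpha)$ for $s>0$.
Moreover $(Bu,v)_Y=k_v*\mu$, where $*$ is the convolution on $(0,\infty)$.

In case (b), we put $w_v:=k_v*\mu$. In case (a), we put $w_v:=k_v*\mu$ in $(0,T_0)$
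and $w_v:=0$ in $[T_0,\infty)$, so that $w_v$ vanishes for $t>t_0$. In both cases
$\int_0^\infty|w_v|e^{\varepsilon\sqrt t}dt<\infty$ for some $\varepsilon>0$, and
\begin{equation}
k_{v'}*w_v=k_v*w_{v'}\quad\mbox{a.e. in $(0,\infty)$, for all $v,v'\in Y$}.
\tag{5.1}
\end{equation}
Indeed, in case (b) both sides equal $k_v*k_{v'}*\mu$. In case (a) this is true in
$(0,T_0)$, and both sides are real analytic in $(t_0,\infty)$.

By (3.1), we can fix $v$ such that $K_v$ has a pole. Then $k_v$ vanishes on no
interval. Titchmarsh's convolution theorem, which states that the infima of the
supports add under convolution, gives $w_v\ne0$. By (5.1),
\begin{equation}
\frac{K_{v'}(s^\alpha)}{K_v(s^\alpha)}=\frac{\widehat w_{v'}(s)}{\widehat w_v(s)}
\quad\mbox{for small $s>0$}. \tag{5.2}
\end{equation}
Here $\widehat w_v$ and $\widehat w_{v'}$ are smooth on $[0,\infty)$, and the
Taylor series of $\widehat w_v$ at $0$ is non-zero by Lemma 5. Hence the right-hand
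side of (5.2) is well defined for small $s>0$, and it has an asymptotic expansion
in integer powers of $s$ as $s\downarrow0$. Let $\sum_{\ell\ge\ell_0}q_\ell z^\ell$
be the Laurent series of $K_{v'}/K_v$ at $0$. Comparing the two expansions, we
obtain
\begin{equation}
q_\ell=0\quad\mbox{unless }\alpha\ell\in\Z . \tag{5.3}
\end{equation}

\head{Second Step: completion of the proof of Theorem 3.}
(i) By (5.3), $K_{v'}/K_v$ is invariant under $z\mapsto\zeta z$ for every $v'$.
Hence, for $z\ne0$ outside a discrete set,
$$
K(\zeta z)=\rho(z)K(z)\quad\mbox{in }\omega,\qquad
\rho(z):=\frac{K_v(\zeta z)}{K_v(z)}\ne0 .
$$
Applying the differential expression $A+\zeta z$ in $\omega$, we get
$$
f=\rho(z)f+\rho(z)(\zeta-1)zK(z)\quad\mbox{in }\omega .
$$
Thus $K(z)$ is a scalar multiple of $f|_\omega$, and so is each residue
$P_nf|_\omega$. If $P_nf\ne0$, then $P_nf|_\omega\ne0$ by (3.1). Consequently
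$f|_\omega\ne0$ and $Af=\la_nf$ in $\omega$. This can hold for only one $n$, so $f$
is an eigenfunction.

(ii) If $\alpha\notin\Q$, then (5.3) says that $K_{v'}/K_v$ is constant for every
$v'$. Hence $K(z)=K_v(z)y$ with a fixed $y\in Y$. All the residues $BP_nf$ are
multiples of $y$, and they are not all zero.

(iii) Assume (a) and $\mu\in\EE$. By (2.3) and analyticity, $Bu=0$ in
$(t_0,\infty)$. Hence $\widehat w_v(s)=\widehat\mu(s)K_v(s^\alpha)$ for large $s$,
where $\widehat w_v$ is entire. Lemma 2 (i) gives the same identity with
$K_v(\zeta s^\alpha)$. Therefore $K_v(\zeta z)\equiv K_v(z)$. This is impossible,
because $K_v$ has a pole, all its poles are negative numbers, and $\zeta\ne1$.
$\blacksquare$

\head{Proof of Corollary 2.}
We extend $\mu$ by zero. If $Af=\la_nf$, then $u=g(t)f$ with
$g:=\psi_\mu(\cdot,-\la_n)$. The equivalence therefore follows from Theorem 3 (i)
and (3.1).

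Let $J^a$ be the Riemann--Liouville integral of order $a$. We have
$g+\la_nJ^\alpha g=J^\alpha\mu$, and so $\mu=\la_ng+(J^{2-\alpha}g)''$ in the sense
of distributions. Under (1.8), this becomes
\begin{equation}
\mu(t)=\frac1{\Gamma(-\alpha)}\int_0^{t_0}(t-\tau)^{-\alpha-1}g(\tau)\,d\tau
\quad\mbox{for a.e. $t\in(t_0,T_0)$}, \tag{5.4}
\end{equation}
and the right-hand side is real analytic. If $\alpha<1$ and $\mu\ge0$, then $g>0$
a.e. near $T_0$, because the kernel is positive. Finally, take any
$g\in C_0^\infty(0,t_0)$ with $g\ge0$, $g\not\equiv0$, and set
$\mu:=\partial_t^\alpha g+\la_ng$. Then $\psi_\mu(\cdot,-\la_n)=g$, so (1.8) holds.
By (5.4), $\mu$ has no zeros in $(t_0,T_0)$.
$\blacksquare$

\section{Concluding remarks}

In 6.1 and 6.2, we assume $\Omega\setminus\overline\omega\ne\emptyset$ and fix a
non-zero element $h$ of the space $V$ from Section 3. We have $AV\subset V$ and
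$B_\omega V=B_\gamma V=\{0\}$. The function $h$ is not a finite sum of
eigenfunctions. Otherwise each $P_nh$ would be a polynomial in $A$ applied to $h$,
would belong to $V$, and would vanish by (3.1).

\head{6.1. The irrationality is necessary.}
Let $\alpha=p/q$ with $p,q\in\N$, let $g\in C_0^\infty(0,t_0)\setminus\{0\}$, and
set
$$
F:=g(t)A^qh-(-1)^qg^{(p)}(t)h .
$$
The functions $g$ and $g^{(p)}$ are linearly independent, so $F\ne0$. On the other
hand,
$$
\widehat u(s)=\widehat g(s)(A+s^\alpha)^{-1}\bigl(A^q-(-s^\alpha)^q\bigr)h
=\widehat g(s)\sum_{\ell=0}^{q-1}(-s^\alpha)^\ell A^{q-1-\ell}h\in V .
$$
Hence $B_\omega u$ and $B_\gamma u$ vanish for all $t>0$. Thus Theorem 1 with
$r=2$, Corollary 1, and Theorem 2 for general $F$ fail for every rational order.

\head{6.2. No fixed power suffices in (1.3).}
Let $F=\mu(t)A^Nh$ satisfy (1.7). Then the terms with $k<N$ in the expansion (4.3)
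vanish, so that $\|Bu(t)\|_Y=O(t^{-\alpha N-1})$. Here $N$ is arbitrary.

\head{6.3. The exponent $\frac12$ is sharp.}
Let $0<b<1$, and choose $\theta'\in(\frac\pi2,\theta]$ with $b\theta'<\frac\pi2$.
For $|\arg s|\le\theta'$, the function $\exp(-s^b-s^{-b})$ is bounded in modulus by
$\exp(-\kappa|s|^b-\kappa|s|^{-b})$. It is therefore the Laplace transform of a
continuous function $\mu\not\equiv0$. Let $F=\mu f$ with any $f\in L^2(\Omega)$. We
move the inversion contours for $\mu$ and $u$ to the rays $\arg s=\pm\theta'$.
Since $t\rho+\rho^{-b}\ge t^{b/(1+b)}$ for $\rho>0$, we obtain
$$
|\mu(t)|+\|Au(t)\|\le C\int_0^\infty e^{-\kappa(t\rho+\rho^{-b}+\rho^b)}d\rho
\le C\exp\bigl(-\kappa t^{\frac b{1+b}}\bigr).
$$
The number $\frac b{1+b}$ takes every value in $(0,\frac12)$. Hence $\sqrt t$
cannot be replaced by a smaller power of $t$, either in (1.7) or in
Theorem 3 (b).

\head{6.4. Initial values.}
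Our method also applies to the backward problem with data on a subdomain. For
$\alpha<1$ there are no exceptional instants.

\head{Proposition 2.}
{\it Let $0<\alpha<1$ and $u_0\in L^2(\Omega)$, and let
$u(t)=E_{\alpha,1}(-t^\alpha A)u_0$ be the solution with the initial value $u_0$
and no source. If $u(\cdot,t_1)=u(\cdot,t_2)=0$ in $\omega$ for some $0<t_1<t_2$,
then $u_0=0$.}

\head{Proof.}
The Laplace transform of $E_{\alpha,1}(zt^\alpha)$ is $s^{\alpha-1}/(s^\alpha-z)$.
Hence Lemma 1 and (2.6) hold for $\Psi_k(z):=E_{\alpha,1}(zt_k^\alpha)$, with
$t_0=0$, $R=1$ and $s^{\alpha-1}$ in place of $\widehat\mu_1$. For $\alpha<1$, the
first two steps of the proof of Proposition 1 use $\widehat\mu_1$ only in
$\{|s|\ge R,\ |\arg s|\le\theta\}$, where $s^{\alpha-1}$ is holomorphic, bounded
and non-zero. These steps and the proof of Theorem 1 (i) therefore apply without
change, and they give $u(t_1)=0$ in $\Omega$. Since $E_{\alpha,1}(-\eta)>0$ for
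$\eta\ge0$ (e.g., \cite{GKMR}), we conclude that $u_0=0$.
$\blacksquare$

\head{6.5. Boundary data.}
Theorem 1 has no general counterpart for $B_\gamma$: if $d=1$, then finitely many
instants give only finitely many numbers. For boundary data on $(t_0,T_0)$ and
$\mu\notin\EE$, Theorem 3 gives only a necessary condition for non-uniqueness, and
only for irrational $\alpha$. We do not have a criterion like Corollary 2 in this
case. The stability of the reconstruction from two instants also remains to be
studied.

\end{document}
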